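\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\one{\mathbf 1}
\def\K{\mathcal K}
\def\Fe{\mathsf F}
\def\eps{\varepsilon}
\DeclareMathOperator{\Log}{Log}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\title[Marcinkiewicz means along convex sequences]{Endpoint bounds for Marcinkiewicz means along convex sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast a convex sequence $(n_j)$ may be allowed to grow if the arithmetic means of the cubic partial sums $S_{n_j}f$ are to recover every $f\in L^1(\T^d)$, $d\geq2$, almost everywhere. This is the multivariable form of a problem of Zalcwasser. We prove the estimate
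\[
\Big\|\sup_{N}\Big|\frac1N\sum_{j=1}^N S_{n_j}f\Big|\Big\|_{1,\infty}\leq C\|f\|_1
\qquad\text{whenever}\qquad \log n_j=O\big(j^{\frac1{2d-2}}\big),
\]
and show that no weaker growth condition implies convergence. Thus the condition $\log n_j=O(\sqrt j)$, which Belinsky proposed for one variable and which is known not to be necessary there, is the sharp one for two variables.

For faster sequences we obtain convergence in an explicit Orlicz class, which is optimal under separation and regularity hypotheses. When $n_j=2^j$ the optimal class is $L(\log L)^{d-\frac32}$. The proofs rest on a pair of multi-frequency Calder\'on-Zygmund decompositions.
\end{abstract}

\maketitle

\section{Introduction and main results}

The Fourier series of an integrable function on the circle can diverge everywhere, while the arithmetic means of its partial sums converge almost everywhere. In 1936 Zalcwasser \cite{Zal} proved that it is enough to average the partial sums whose order is a perfect square, and asked how sparse the sequence of orders $(n_j)$ can be.

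For continuous functions and uniform convergence the answer is classical: a convex sequence is admissible exactly when $\log n_j=O(\sqrt j)$; see \cite{Sal} and the account in \cite{Gat}. For integrable functions, Belinsky \cite{Bel} found an admissible sequence of size $\exp(j^{1/3})$, and conjectured that the same condition is again necessary and sufficient. G\'at \cite{Gat} disproved the necessity by showing that all lacunary sequences are admissible.

This article deals with several variables. Let $d\geq2$ and, for $f\in L^1(\T^d)$, set
\[
S_nf(x)=\sum_{\max_i|\xi_i|\leq n}\widehat f(\xi)\,\e^{2\pi i\xi\cdot x},\qquad
\sigma_Nf=\frac1N\sum_{j=1}^NS_{n_j}f,\qquad \sigma^*f=\sup_{N\geq1}|\sigma_Nf|.
\]
When $n_j=j$ these are the means of Marcinkiewicz \cite{Mar}. Their almost everywhere convergence on $L^1(\T^2)$ is due to Zhizhiashvili \cite{Zhi}; see \cite{Wei} for higher dimensions. For the double Walsh system, means of more general partial sums of order $O(N)$ are studied in \cite{Gat2}. We know of no earlier result on $L^1(\T^d)$ for sparse sequences. A new obstacle appears in this setting, since the cubic sums of an integrable function need not even converge in measure \cite{Kon}.

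We call a sequence of integers $0=n_0<n_1<n_2<\cdots$ \emph{convex} if its gaps $g_j=n_j-n_{j-1}$ are nondecreasing. A sequence whose gaps are only eventually positive and nondecreasing becomes convex when an initial segment $n_1,\dots,n_{j_0}$ is replaced by $1,2,\dots,n_{j_0}$. This affects neither the convergence nor the boundedness of the means, and we make the replacement without comment.

\begin{problem}
Which growth conditions on a convex sequence guarantee that $\sigma_Nf\to f$ almost everywhere for all $f\in L^1(\T^d)$?
\end{problem}

Our first theorem gives a sufficient condition.

\begin{theorem}\label{thL1}
Let $(n_j)$ be convex and assume that
\begin{equation}\label{growth}
\sup_{j\geq1}\ j^{-\frac1{2d-2}}\log n_j<\infty.
\end{equation}
Then $\sigma^*$ is of weak type $(1,1)$, and $\sigma_Nf\to f$ almost everywhere for every $f\in L^1(\T^d)$.
\end{theorem}

It is a special case of an estimate that holds for all convex sequences. Write $\Log t=\log(\e+t)$ and
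\begin{equation}\label{Psi}
\Psi(t)=\sup_{N\geq1}\ N^{-\frac12}\big(\Log\min\{n_N,t\}\big)^{d-1},\qquad t\geq0.
\end{equation}
The function $\Psi$ is nondecreasing and $1\leq\Psi(t)\leq(\Log t)^{d-1}$. It is bounded if and only if \eqref{growth} holds.

\begin{theorem}\label{thOrl}
For every convex sequence $(n_j)$,
\begin{equation}\label{main}
\|\sigma^*f\|_{1,\infty}\leq C_d\Big(1+\int_{\T^d}|f|\,\Psi(|f|)\Big).
\end{equation}
If the integral is finite, then $\sigma_Nf\to f$ almost everywhere.
\end{theorem}

The factor $N^{-1/2}$ in \eqref{Psi} comes from square root cancellation among the frequencies $n_1,\dots,n_N$. To prove a converse we must rule out the stronger cancellation that occurs in arithmetic progressions. We say that $(n_j)$ is \emph{additively separated} if, for some $C$ and all $N$,
\begin{equation}\label{E}
\#\big\{(j_1,\dots,j_4)\in(N,2N]^4:\ |n_{j_1}+n_{j_2}-n_{j_3}-n_{j_4}|\leq\sqrt{n_N}\big\}\leq CN^2.
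\end{equation}
By an \emph{Orlicz function} we mean a convex, strictly increasing $\Phi:[0,\infty)\to[0,\infty)$ such that $\Phi(0)=0$ and $\Phi(\sqrt t)$ is concave. We write $f\in\Phi(L)$ if $\Phi(|f|)$ is integrable.

\begin{theorem}\label{thconv}
Let $(n_j)$ be convex and additively separated.
\begin{itemize}
\item[(i)] If \eqref{growth} fails, there is $f\in L^1(\T^d)$ with $\sigma^*f=\infty$ almost everywhere.
\item[(ii)] Assume that $\Log n_{2N}\leq C\Log n_N$ for all $N$. If $\Phi$ is an Orlicz function with $\liminf_{t\to\infty}\Phi(t)/(t\Psi(t))=0$, there is $f\in\Phi(L)$ with $\sigma^*f=\infty$ almost everywhere.
\end{itemize}
\end{theorem}

We do not claim that \eqref{growth} is necessary for each individual sequence that violates \eqref{E}. However, additively separated sequences exist at every rate of growth, so that Theorems \ref{thL1} and \ref{thconv} answer the Problem completely.

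\begin{corollary}\label{corsharp}
Let $(m_j)$ be any nondecreasing sequence of integers with $m_j\geq j$ that violates \eqref{growth}. There are a convex sequence with $m_j\leq n_j\leq 2jm_j+9j^{10}$ and a function $f\in L^1(\T^d)$ such that $\sigma^*f=\infty$ almost everywhere.
\end{corollary}

We close with some comments on the proof of Theorem \ref{thOrl}. After a smooth part has been subtracted, the first $N$ partial sums form a $d$-parameter singular integral with $O(N)$ singular frequencies. We estimate it in $L^1$ in $d-1$ variables and in weak $L^1$ in the remaining one. The latter step uses a vector-valued version of the multi-frequency Calder\'on-Zygmund decomposition of Nazarov, Oberlin and Thiele \cite{NOT}, and the outcome is the bound $N^{-1/2}(\Log n_N)^{d-1}$.

Under \eqref{growth} these bounds need not be summable over dyadic $N$. The missing gain comes from a second decomposition, which shows that a function supported on a cube of side $\ell$ only activates about $\log(N/\ell)$ scales, in at least one variable, away from that cube. Here we remove a whole cluster of frequencies around each $n_j$, so that the tails of the remainder become negligible at a logarithmic cost. Enlarged sets of frequencies were used for this purpose by Di Plinio and Thiele \cite{DT}.

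\subsection*{Outline of the article}
Section \ref{seckernels} introduces the kernels and a local form of Carleson's inequality. The one-variable weak-type estimate is proved in Section \ref{secMFCZ}, and the smooth part of the means is treated in Section \ref{secsmooth}. Section \ref{secblocks} contains the estimates for a fixed number of frequencies, including the second decomposition. The results stated above are proved in Section \ref{secproofs}. In Section \ref{secorlicz} we find the optimal Orlicz classes for some concrete sequences.

\subsection*{Notational remarks}
We write $e(t)=\e^{2\pi it}$ and identify $\T=\R/\Z$ with $[-\frac12,\frac12)$. On $\T^d$ we set $|x|=\max_i|x_i|$. A cube $Q$ has side $\ell_Q$, its concentric triple is $3Q$, and $\langle f\rangle_Q$ is the average of $f$ on $Q$. The $d$-fold tensor power of a kernel $K$ on $\T$ is $K^{\otimes d}$, and $*_i$ denotes convolution in the $i$-th variable. For a finite sequence of functions $F=(F_j)$ we put $|F|=(\sum_j|F_j|^2)^{1/2}$. Constants implied by $\lesssim$ depend only on $d$, unless we say otherwise. Convexity will often be used through
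\begin{equation}\label{convex}
j\leq n_j\leq jg_j,\qquad n_{2j}\geq2n_j.
\end{equation}

\section{Kernels and a local maximal inequality}\label{seckernels}

Let $D_n$ be the Dirichlet kernel on $\T$ and $\Fe_n$ the Fej\'er kernel, normalized by $\widehat{\Fe_n}(\xi)=(1-|\xi|/n)_+$. The kernel $W_n=(2\Fe_{2n}-\Fe_n)^{\otimes d}$ satisfies
\begin{equation}\label{W}
\begin{gathered}
\widehat{W_n}=1\ \text{ on }[-n,n]^d,\qquad \|W_n\|_1\leq3^d,\qquad \|W_n\|_\infty\leq(3n)^d,\\
\|W_n(\cdot-y)-W_n\|_1\lesssim n|y|,
\end{gathered}
\end{equation}
the last property following from Bernstein's inequality. We split
\begin{equation}\label{split}
D_{n_j}=V_j+R_j+\overline{R_j},\qquad V_j=\frac1{g_j}\sum_{n=n_{j-1}}^{n_j-1}D_n,\qquad
R_j(x)=\sum_{n_{j-1}<\xi\leq n_j}\frac{\xi-n_{j-1}}{g_j}\,e(\xi x).
\end{equation}
Then $R_j(x)=e(n_jx)\rho_j(x)$, where
\begin{equation}\label{rho}
\rho_j(x)=\sum_{m=0}^{g_j-1}\Big(1-\frac m{g_j}\Big)e(-mx)=u(x)-\frac{1-e(-g_jx)}{g_j}\,v(x)
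\end{equation}
with $u(x)=(1-e(-x))^{-1}$ and $v(x)=e(-x)u(x)^2$.

For $\Lambda\geq1$ let $\omega_\Lambda(x)=\min\{\Lambda,|x|^{-1}\}$, so that $\|\omega_\Lambda\|_1\lesssim\Log\Lambda$. Summation by parts gives
\begin{equation}\label{pointwise}
|V_j|+|R_j|\lesssim\omega_{n_j},\qquad |V_j(x)|\lesssim\frac1{g_j|x|^2},\qquad\text{and hence}\qquad \|V_j\|_1\lesssim\Log\frac{n_j}{g_j}\leq\Log j.
\end{equation}

We use the Carleson-Hunt theorem \cite{Car,Hunt} in the following form: for finitely supported coefficients,
\begin{equation}\label{CH}
\int_\T\ \sup_{t}\Big|\sum_{\xi\leq t}c_\xi e(\xi x)\Big|^2\,\d x\lesssim\sum_\xi|c_\xi|^2.
\end{equation}
It has a local version.

\begin{lemma}\label{local}
Let $0<\delta\leq1$, let $(c_\xi)_{\xi\in\Z}$ be finitely supported, and set $b_m=\sum_{m\leq\delta\xi<m+1}|c_\xi|$ for $m\in\Z$. Then
\[
\frac1\delta\int_{-\delta}^\delta\ \sup_t\Big|\sum_{\xi\leq t}c_\xi e(\xi x)\Big|\,\d x\lesssim\Big(\sum_mb_m^2\Big)^{\frac12}.
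\]
\end{lemma}

\begin{proof}
Write $x=\delta z$ with $|z|\leq1$, and $\delta\xi=m+\theta_\xi$ with $0\leq\theta_\xi<1$. A partial sum consists of complete blocks $\{m\leq\delta\xi<m+1\}$ and at most one incomplete block. Expanding $e(\theta_\xi z)$ in a power series, we bound the supremum by
\[
\max_mb_m+\sum_{r\geq0}\frac{(2\pi)^r}{r!}\sup_{t}\Big|\sum_{m\leq t}b_{m,r}\,e(mz)\Big|,\qquad b_{m,r}=\sum_{m\leq\delta\xi<m+1}c_\xi\theta_\xi^r.
\]
Since $|b_{m,r}|\leq b_m$, the lemma follows from \eqref{CH}.
\end{proof}

\section{A vector-valued multi-frequency decomposition}\label{secMFCZ}

The next proposition is the source of the square root gain. Without the supremum, estimates of this type belong to the Littlewood-Paley theory of arbitrary intervals; see \cite{Bou,KP,TW}.

\begin{proposition}\label{propweak}
For every finite sequence $F=(F_j)$ of functions in $L^1(\T)$,
\[
\Big\|\sup_M\Big|\sum_{j\leq M}R_j*F_j\Big|\Big\|_{1,\infty}\lesssim\big\||F|\big\|_1.
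\]
\end{proposition}

By conjugation and Fubini's theorem, the same bound holds with $\overline{R_j}$ in place of $R_j$, and on $\T^d$ with $*_i$ in place of $*$. We begin with a regularity estimate for the demodulated kernels $\rho_j$, of the kind introduced by Rubio de Francia \cite{RdF}.

\begin{lemma}\label{hormander}
For every $y\in\T$ and every finite sequence $a=(a_j)$,
\[
\int_{|x|>2|y|}\sup_M\Big|\sum_{j\leq M}a_j\,e(n_jx)\big(\rho_j(x-y)-\rho_j(x)\big)\Big|\,\d x\lesssim\|a\|_{\ell^2}.
\]
\end{lemma}

\begin{proof}
Let $\delta\leq\frac12$ be a power of $2$ with $\delta>2|y|$. It suffices to bound the part of the integral where $\delta/2<|x|\leq\delta$ by $C|y|\delta^{-1}\|a\|_{\ell^2}$. We treat two groups of indices separately.

Consider first the indices with $g_j\delta<1$. Their sum over $j\leq M$ is a partial sum of a trigonometric polynomial whose coefficient at $\xi\in(n_{j-1},n_j]$ is
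\[
c_\xi=a_j\,\frac{\xi-n_{j-1}}{g_j}\,\big(e((n_j-\xi)y)-1\big),\qquad |c_\xi|\lesssim|a_j|\,|y|\,\delta^{-1}.
\]
Each $j$ accounts for fewer than $\delta^{-1}$ coefficients. By the Cauchy-Schwarz inequality, the quantities in Lemma \ref{local} satisfy
\[
\sum_mb_m^2\leq\delta^{-1}\sum_\xi|c_\xi|^2\lesssim|y|^2\delta^{-4}\|a\|_{\ell^2}^2,
\]
and that lemma gives the required bound.

Now let $g_j\delta\geq1$. By \eqref{rho}, the function $e(n_jx)(\rho_j(x-y)-\rho_j(x))$ is the sum of the four terms
\begin{align*}
&\big(u(x-y)-u(x)\big)\,e(n_jx), &&-g_j^{-1}\big(v(x-y)-v(x)\big)\,e(n_jx),\\
&g_j^{-1}\big(v(x-y)-v(x)\big)\,e(n_{j-1}x), &&g_j^{-1}\big(e(g_jy)-1\big)v(x-y)\,e(n_{j-1}x).
\end{align*}
In our region we have $|u(x-y)-u(x)|\lesssim|y|\delta^{-2}$, $|v(x-y)-v(x)|\lesssim|y|\delta^{-3}$ and $|v(x-y)|\lesssim\delta^{-2}$. Each term is therefore the product of an exponential, a bounded coefficient independent of $x$, and a function of size $O(|y|\delta^{-2})$ independent of $j$. The frequencies $n_j$ in this group are $\delta^{-1}$-separated, and so are the $n_{j-1}$. Hence each block in Lemma \ref{local} contains at most one frequency, and four applications of the lemma finish the proof.
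\end{proof}

\begin{proof}[Proof of Proposition \ref{propweak}]
Denote the operator by $\mathcal T$. The $R_j$ have disjoint, consecutive spectra and $|\widehat{R_j}|\leq1$, so \eqref{CH} gives $\|\mathcal TF\|_2\lesssim\||F|\|_2$.

It is enough to consider levels $\lambda>\||F|\|_1$. Let $I$ run over the maximal dyadic intervals with $\langle|F|\rangle_I>\lambda$, so that $\sum|I|\leq\lambda^{-1}\||F|\|_1$. We project each component on its own frequency, setting
\[
G_j(x)=e(n_jx)\,\big\langle e(-n_j\,\cdot)F_j\big\rangle_I\quad\text{for }x\in I,\qquad G_j=F_j\quad\text{outside }\textstyle\bigcup I.
\]
Minkowski's inequality gives $|G|\leq\langle|F|\rangle_I$ on $I$. Thus $|G|\leq2\lambda$ almost everywhere and $\||G|\|_1\leq\||F|\|_1$, and the $L^2$ bound yields $\lambda|\{\mathcal TG>\lambda\}|\lesssim\||F|\|_1$.

Fix $I$, with center $c$, and let $a_j(y)=e(-n_jy)(F_j(y)-G_j(y))$. These functions have mean zero on $I$, whence
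\[
R_j*\big((F_j-G_j)\one_I\big)(x)=\int_Ia_j(y)\,e(n_jx)\big(\rho_j(x-y)-\rho_j(x-c)\big)\,\d y.
\]
We translate by $c$, which multiplies each $a_j(y)$ by a unimodular constant, and apply Lemma \ref{hormander} for each $y$. This gives
\[
\int_{\T\setminus3I}\mathcal T\big((F-G)\one_I\big)\lesssim\int_I|F-G|\leq2\int_I|F|.
\]
Summation over $I$ and Chebyshev's inequality complete the proof.
\end{proof}

\section{The smooth part of the means}\label{secsmooth}

No growth condition is needed in this section.

\begin{proposition}\label{propsmooth}
The operator $\mathcal Vf=\sup_M\big|\frac1M\sum_{j\leq M}V_j^{\otimes d}*f\big|$ satisfies $\|\mathcal Vf\|_{1,\infty}\lesssim\|f\|_1$.
\end{proposition}

\begin{proof}
Let $J_k=\{j:2^k\leq n_j<2^{k+1}\}$. When $J_k$ is nonempty, put $j_k=\min J_k$, $w_k=2^k/g_{j_k}$ and
\[
U_k(x)=\frac1{w_k}\,\max_M\Big|\sum_{j\in J_k,\ j\leq M}V_j^{\otimes d}(x)\Big|.
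\]
The intervals $(n_{j-1},n_j]$ with $j\in J_{k-1}\cup\{j_k\}$ cover $(2^{k-1},2^k]$ and have length at most $g_{j_k}$. Hence $w_k\leq2(\#J_{k-1}+1)$ and $\sum_{k:\,j_k\leq M}w_k\leq4M$. It follows that
\[
\mathcal Vf\leq4\sup_kU_k*|f|.
\]

We next estimate the size of $U_k$. Since $g_{j_k}\#J_k\leq2^{k+1}$, we have $U_k\lesssim2^{kd}$, and the integral of $U_k$ over $|x|\leq2^{-k}$ is $O(1)$. Let $\delta=2^{l-k}$ with $1\leq l\leq k$, and consider the region $\delta/2<|x|\leq\delta$. By symmetry we may restrict to $|x|=|x_d|$. For $M\in J_k$,
\[
\frac1{w_k}\sum_{j\in J_k,\ j\leq M}V_j^{\otimes d}(x)=\frac1{\sin\pi x_d}\,\mathrm{Im}\Big(e(x_d/2)\sum_{n<n_M}c_n\,e(nx_d)\Big).
\]
Here $c_n=(w_kg_j)^{-1}\prod_{i<d}V_j(x_i)$ if $n_{j-1}\leq n<n_j$ for some $j\in J_k$, and $c_n=0$ otherwise. These coefficients are supported in $[0,2^{k+1})$ and obey $|c_n|\lesssim2^{-k}\prod_{i<d}\omega_{2^k}(x_i)$. In Lemma \ref{local} they fill at most $2^{l+1}$ blocks of $2^{k-l}$ integers each. Integrating first in $x_d$, we obtain
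\[
\int_{\delta/2<|x|\leq\delta}U_k\lesssim2^{-l/2}\Big(\int_{|z|\leq\delta}\omega_{2^k}(z)\,\d z\Big)^{d-1}\lesssim2^{-l/2}\,l^{d-1}.
\]
Consequently $\|U_k\|_1\lesssim1$ and $\int_{|x|>r}U_k\lesssim(2^kr)^{-1/4}$ for all $r>0$.

The polynomials in the definition of $U_k$ are unchanged by convolution with $W=W_{2^{k+1}}$. Therefore $|U_k(\cdot-y)-U_k|\leq U_k*|W(\cdot-y)-W|$, and this function has integral $O(2^k|y|)$ by \eqref{W}. Altogether,
\[
\sum_k\int_{|x|>2|y|}|U_k(x-y)-U_k(x)|\,\d x\lesssim\sum_k\min\big\{2^k|y|,(2^k|y|)^{-\frac14}\big\}\lesssim1.
\]
We conclude as in \cite{Zo}, by taking the classical Calder\'on-Zygmund decomposition of $|f|$ at a height $\lambda>\|f\|_1$. The contribution of the good part is $O(\lambda)$ everywhere. By the last display, that of the bad part has integral $O(\|f\|_1)$ outside the tripled cubes, whose total measure is $O(\lambda^{-1}\|f\|_1)$.
\end{proof}

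\section{Estimates for a fixed number of frequencies}\label{secblocks}

By \eqref{split}, the difference $D_{n_j}^{\otimes d}-V_j^{\otimes d}$ is a sum of $3^d-1$ kernels
\[
K_j=K_j^1\otimes\dots\otimes K_j^d,
\]
where each sequence $(K_j^i)_j$ is one of $(V_j)$, $(R_j)$, $(\overline{R_j})$, and not all of them are $(V_j)$. Fix one such pattern and define
\[
\K_Nf=\frac1N\max_{M\leq N}\Big|\sum_{j\leq M}K_j*f\Big|,\qquad L_N=\Log n_N,\qquad A_N=N^{-\frac12}L_N^{d-1}.
\]

\subsection{Global estimates}

\begin{lemma}\label{global}
For every $N\geq1$,
\begin{align}
\|\K_Nf\|_2&\leq N^{-\frac12}\|f\|_2,\label{L2}\\
\|\K_Nf\|_{1,\infty}&\lesssim A_N\|f\|_1,\label{L1}\\
\|\K_Nf\|_{1,\infty}&\lesssim N^{-\frac12}\Big(1+\int|f|(\Log|f|)^{d-1}\Big).\label{LlogL}
\end{align}
If the pattern has a factor $V_j$, then also
\begin{equation}\label{mixed}
\|\K_Nf\|_{1,\infty}\lesssim A_N\Big(\frac{\Log N}{L_N}\Big)^{\frac12}\|f\|_1.
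\end{equation}
\end{lemma}

\begin{proof}
The multipliers $\widehat{K_j}$ are bounded by $1$ and have disjoint supports, so \eqref{L2} follows from the Cauchy-Schwarz inequality.

For the other estimates we may assume that $K_j^d$ is $R_j$ or $\overline{R_j}$. For $j\leq N$, let $F_j$ be the convolution of $f$ with $K_j'=K_j^1\otimes\dots\otimes K_j^{d-1}$ in the first $d-1$ variables. Proposition \ref{propweak} and Minkowski's inequality give
\begin{equation}\label{reduce}
\|\K_Nf\|_{1,\infty}\lesssim\frac1N\big\||F|\big\|_1\leq\frac1N\Big\|\Big(\sum_{j\leq N}|K_j'|^2\Big)^{\frac12}\Big\|_{L^1(\T^{d-1})}\|f\|_1.
\end{equation}
Bounding every factor of $K'_j$ by $C\omega_{n_N}$ proves \eqref{L1}. If one factor is $V_j$, we use for that factor the estimate
\[
\Big\|\Big(\sum_{j\leq N}|V_j|^2\Big)^{\frac12}\Big\|_1\lesssim\int_\T\omega_{n_N}^{\frac12}\Big(\sum_{j\leq N}|V_j|\Big)^{\frac12}\lesssim\big(L_N\,N\Log N\big)^{\frac12},
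\]
which comes from \eqref{pointwise}. This proves \eqref{mixed}.

To prove \eqref{LlogL}, note that
\[
\widehat{V_j}(\xi)=\int_0^1\one_{\{|\xi|\leq n_{j-1}+tg_j\}}\,\d t,\qquad \widehat{R_j}(\xi)=\int_0^1\one_{\{n_{j-1}+tg_j<\xi\leq n_j\}}\,\d t.
\]
The projection on an interval of frequencies is a difference of two modulated Riesz projections. The Riesz projection has norm $O((p-1)^{-1})$ on $L^p(\T;\ell^2)$ for $1<p\leq2$. Using this in each of the $d-1$ variables, we get
\[
\big\||F|\big\|_1\leq\big\||F|\big\|_p\lesssim N^{\frac12}(p-1)^{-(d-1)}\|f\|_p.
\]
We now extrapolate as in \cite{Yano}. Let $E_0=\{|f|\leq1\}$ and $E_k=\{2^{k-1}<|f|\leq2^k\}$ for $k\geq1$, and apply the last bound to $f\one_{E_k}$ with $p_k=1+\frac1{k+1}$. Distinguishing the cases $|E_k|\geq8^{-k}$ and $|E_k|<8^{-k}$, we see that $\|f\one_{E_k}\|_{p_k}\leq8\cdot2^k(|E_k|+8^{-k})$. Summing the $L^1$ bounds over $k$ and using the first inequality of \eqref{reduce}, we arrive at \eqref{LlogL}.
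\end{proof}

\subsection{An estimate away from the support}
The following improvement of \eqref{L1} allows us to reach the critical rate \eqref{growth}.

\begin{proposition}\label{propaway}
Let $\mathcal Q$ be a finite family of dyadic cubes with $n_N\ell_Q\geq1$, and let $f_Q\in L^1(\T^d)$ be supported in $Q\in\mathcal Q$. Then, for all $\lambda>0$,
\[
\lambda\,\Big|\Big\{x\notin\bigcup_{Q\in\mathcal Q}3Q:\ \K_N\Big(\sum_Qf_Q\Big)(x)>\lambda\Big\}\Big|\lesssim A_N\sum_Q\eps(N,Q)\,\|f_Q\|_1,
\]
where
\begin{equation}\label{eps}
\eps(N,Q)=\Big(\frac{\Log(N/\ell_Q)}{L_N}\Big)^{\frac12}+N^{-\frac12}.
\end{equation}
\end{proposition}

\begin{proof}
Patterns with a factor $V_j$ are covered by \eqref{mixed}. In the other cases we may reflect some coordinates and assume that $K_j=R_j^{\otimes d}$.

\emph{Construction of the decomposition.} For $j\leq N$ and $Q\in\mathcal Q$, set
\[
\Lambda_Q=N/\ell_Q,\qquad P_{j,Q}(x)=e(n_jx)\,\Fe_{\Lambda_Q}(x),\qquad G_{j,Q}=R_j*P_{j,Q},\qquad B_{j,Q}=R_j-G_{j,Q}.
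\]
The coefficient of $G_{j,Q}$ at $n_j-m$ vanishes for $m<0$. For $m\geq0$ it equals $(1-m/g_j)_+(1-m/\Lambda_Q)_+$, which is nonincreasing in $m$. Summation by parts and \eqref{pointwise} give
\begin{equation}\label{GB}
|G_{j,Q}|\lesssim\omega_{\Lambda_Q},\qquad |G_{j,Q}|+|B_{j,Q}|\lesssim\omega_{n_N}.
\end{equation}
The coefficient of $B_{j,Q}$ at $n_j-m$ is $\beta(m)$, where $\beta(t)=(1-t/g_j)_+\min\{t_+/\Lambda_Q,1\}$. The function $\beta$ is continuous and compactly supported. Whether $g_j\leq\Lambda_Q$ or $g_j>\Lambda_Q$, its derivative has total variation at most $4/\Lambda_Q$. Two summations by parts yield $|B_{j,Q}(x)|\lesssim\Lambda_Q^{-1}|x|^{-2}$, and so
\begin{equation}\label{tail}
\int_{|x|\geq\ell_Q}|B_{j,Q}(x)|\,\d x\lesssim N^{-1}.
\end{equation}
We decompose the kernel acting on $f_Q$ as
\begin{equation}\label{telescope}
R_j^{\otimes d}=B_{j,Q}^{\otimes d}+\sum_{i=1}^dB_{j,Q}^{\otimes(i-1)}\otimes G_{j,Q}\otimes R_j^{\otimes(d-i)}.
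\end{equation}

\emph{The first term of \eqref{telescope}.} If $x\notin3Q$ and $y\in Q$, then $|x_i-y_i|\geq\ell_Q$ for some $i$. By \eqref{GB} and \eqref{tail},
\[
\int_{\T^d\setminus3Q}\frac1N\sum_{j\leq N}\big|B_{j,Q}^{\otimes d}*f_Q\big|\lesssim N^{-1}L_N^{d-1}\|f_Q\|_1=A_NN^{-\frac12}\|f_Q\|_1.
\]
After summing over $Q$, Chebyshev's inequality gives an acceptable contribution.

\emph{The remaining terms.} Fix $i$ and choose an index $k\neq i$, as we may because $d\geq2$. In the $i$-th summand of \eqref{telescope}, the $k$-th factor is either $R_j$ or $R_j*(\delta_0-P_{j,Q})$, where $\delta_0$ is the unit point mass. We apply this summand to $f_Q$, sum over $Q$, and factor out $R_j$ in the $k$-th variable. The result is $R_j*_kF_j$, with
\[
|F_j|\lesssim\sum_Q\nu_Q*|f_Q|.
\]
Here $\nu_Q$ is the product of the measure $\delta_0+\Fe_{\Lambda_Q}$ in the $k$-th variable, $\omega_{\Lambda_Q}$ in the $i$-th variable, and $\omega_{n_N}$ in each of the other $d-2$ variables. It does not depend on $j$, and its mass is $O(L_N^{d-2}\Log\Lambda_Q)$. Proposition \ref{propweak} now gives
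\[
\Big\|\frac1N\max_{M\leq N}\Big|\sum_{j\leq M}R_j*_kF_j\Big|\Big\|_{1,\infty}\lesssim A_N\sum_Q\frac{\Log\Lambda_Q}{L_N}\,\|f_Q\|_1.
\]
Since $\Lambda_Q\leq n_N^2$, the ratio on the right is at most $2$. It is therefore bounded by a multiple of its square root, and the proof is complete.
\end{proof}

\section{Proofs of the main results}\label{secproofs}

\subsection{Proofs of Theorems \ref{thL1} and \ref{thOrl}}
In this subsection, sums and suprema over $N$ run through the powers of $2$. The function $\sigma^*f$ is at most $\mathcal Vf$ plus the sum of $2\sup_N\K_Nf$ over all patterns. By Proposition \ref{propsmooth}, estimate \eqref{main} reduces to
\begin{equation}\label{goal}
\lambda\,\big|\big\{\sup_N\K_Nf>4\lambda\big\}\big|\lesssim1+\int|f|\,\Psi(|f|)
\end{equation}
for a fixed pattern. We may assume that $\lambda>\|f\|_1$, as \eqref{goal} is trivial otherwise.

Let $\mathcal Q$ be the family of maximal dyadic cubes with $\langle|f|\rangle_Q>\lambda$, and let $\Omega$ be their union. The set $\Omega^*=\bigcup3Q$ has measure $O(\lambda^{-1}\|f\|_1)$ and can be discarded. For each $N$, put $f^N=f\one_{\{|f|>n_N\}}$ and write $f=f_{N,1}+f_{N,2}+f_{N,3}+f_{N,4}$, where
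\begin{align*}
f_{N,1}&=f\one_{\{|f|\leq n_N\}}, &
f_{N,2}&=f^N\one_{\T^d\setminus\Omega}+\sum_{n_N\ell_Q<1}\langle f^N\rangle_Q\one_Q,\\
f_{N,3}&=\sum_{n_N\ell_Q<1}\big(f^N-\langle f^N\rangle_Q\big)\one_Q, &
f_{N,4}&=\sum_{n_N\ell_Q\geq1}f^N\one_Q.
\end{align*}
We must bound the four sums
\[
\Sigma_r=\sum_N\lambda\,\big|\{x\notin\Omega^*:\K_Nf_{N,r}(x)>\lambda\}\big|,\qquad r=1,\dots,4.
\]

For every $t\geq0$, the geometric series $\sum_{N:\,n_N\geq t}N^{-1/2}(\Log t)^{d-1}$ is comparable to its first term, which is at most $\Psi(t)$. Thus \eqref{LlogL} gives $\Sigma_1\lesssim1+\int|f|\Psi(|f|)$. Next, $|f_{N,2}|\leq2^d\lambda$ almost everywhere and $\|f_{N,2}\|_1\leq\|f\|_1$. Hence $\Sigma_2\lesssim\sum_NN^{-1}\|f\|_1$ by \eqref{L2}.

Extend the definition \eqref{eps} by setting $\eps(N,Q)=n_N\ell_Q$ when $n_N\ell_Q<1$. By \eqref{W} we have $\K_Nf_{N,3}=\K_N(W_{n_N}*f_{N,3})$. Since each summand of $f_{N,3}$ has mean zero,
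\[
\|W_{n_N}*f_{N,3}\|_1\lesssim\sum_{n_N\ell_Q<1}\eps(N,Q)\,\|f^N\one_Q\|_1.
\]
We use \eqref{L1} for $\Sigma_3$ and Proposition \ref{propaway} for $\Sigma_4$, and find that
\[
\Sigma_3+\Sigma_4\lesssim\sum_{Q\in\mathcal Q}\int_Q|f(y)|\sum_{N:\ n_N<|f(y)|}A_N\,\eps(N,Q)\,\d y.
\]
Thus \eqref{goal} will follow once we show that, for all $Q$ and $t$,
\begin{equation}\label{sum}
\sum_{N:\ n_N<t}A_N\,\eps(N,Q)\lesssim\Psi(t).
\end{equation}

\begin{proof}[Proof of \eqref{sum}]
Every $A_N$ in the sum is at most $\Psi(t)$. By \eqref{convex}, the numbers $n_N\ell_Q$ that are less than $1$ add up to at most $2$, which disposes of the corresponding terms. For the other terms let $s=\Log(1/\ell_Q)$. Then $s\leq L_N$ and
\[
\eps(N,Q)\leq N^{-\frac12}+\Big(\frac{\Log N}{L_N}\Big)^{\frac12}+\Big(\frac s{L_N}\Big)^{\frac12}.
\]
The first summand has a bounded sum over $N$. For the second, let $\theta=\frac1{2d-2}$ and observe that
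\[
A_NL_N^{-\frac12}=A_N^{1-\theta}N^{-\frac\theta2}\leq\Psi(t)\,N^{-\frac\theta2},
\]
which remains summable after multiplication by $(\Log N)^{1/2}$. For the third, group the values of $N$ according to the integer $k\geq0$ with $2^ks\leq L_N<2^{k+1}s$. Within a group $L_N$ varies by at most a factor $2$, while $N^{-1/2}$ decays geometrically. The sum of the $A_N$ over a group is therefore comparable to its first term, and is $O(\Psi(t))$. The total contribution of the third summand is $O(\sum_k2^{-k/2}\Psi(t))$.
\end{proof}

This proves \eqref{main}. Suppose now that $\int|f|\Psi(|f|)<\infty$ and let $\kappa\geq1$. Since $\Psi(2t)\lesssim\Psi(t)$, there is a trigonometric polynomial $p$ such that $h=\kappa(f-p)$ satisfies $\int|h|\Psi(|h|)\leq1$; one can take a Fej\'er mean of a bounded truncation of $f$. As $\sigma_Mp\to p$,
\[
\Big\|\limsup_{M\to\infty}|\sigma_Mf-f|\Big\|_{1,\infty}\leq\kappa^{-1}\big\|\sigma^*h+|h|\big\|_{1,\infty}\lesssim\kappa^{-1}.
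\]
Letting $\kappa\to\infty$ finishes the proof of Theorem \ref{thOrl}. If $\Psi$ is bounded, we apply \eqref{main} to $\kappa f$, divide by $\kappa$ and let $\kappa\to\infty$. This gives $\|\sigma^*f\|_{1,\infty}\lesssim\|\Psi\|_\infty\|f\|_1$, and Theorem \ref{thL1} follows. \qed

\subsection{Proof of Theorem \ref{thconv}}
Here the implied constants may also depend on $(n_j)$ and $\Phi$. We use Stein's maximal principle for Orlicz functions \cite[Theorem 3]{Stein}, which for the convolution operators $\sigma_N$ reads as follows. Either some $f\in\Phi(L)$ has $\sigma^*f=\infty$ almost everywhere, or there is a constant $C_0$ such that
\begin{equation}\label{stein}
|\{\sigma^*f>\alpha\}|\leq\int_{\T^d}\Phi\big(C_0|f|/\alpha\big)\qquad\text{for all }f\in\Phi(L),\ \alpha>0.
\end{equation}

\begin{lemma}\label{lower}
Let $(n_j)$ be convex and additively separated, and assume \eqref{stein}. Then
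\[
N^{-\frac12}(\Log n_N)^{d-1}\lesssim\frac{\Phi(t)}t\qquad\text{whenever }t\geq n_{2N}^{d+1}.
\]
\end{lemma}

\begin{proof}
The ratio $\Phi(t)/t$ is nondecreasing, and is at least $\Phi(1)>0$ for $t\geq1$. We may therefore assume that $N$ is large and $n_N\geq N^4$, since the left hand side is bounded otherwise. Take $f=W_{n_{2N}}$. Then
\[
2\sigma_{2N}f(x)-\sigma_Nf(x)=\frac{T(x)}{N\prod_i\sin\pi x_i},\qquad T(x)=\sum_{N<j\leq2N}\ \prod_{i=1}^d\sin\big((2n_j+1)\pi x_i\big).
\]
Let $K=\lfloor\frac12\log_2n_N\rfloor$ and consider the boxes
\[
B=\prod_{i=1}^d\big[2^{-k_i},2^{1-k_i}\big),\qquad k_i\geq2,\quad k_1+\dots+k_d=K.
\]
They are disjoint, each has measure $2^{-K}$, and their number is $\gtrsim K^{d-1}$. All their sides have length at least $n_N^{-1/2}$.

For distinct $j,j'>N$ we have $|n_j-n_{j'}|\geq n_N/N\geq N\sqrt{n_N}$ by \eqref{convex}. On any side of $B$, the average of $\sin((2n_j+1)\pi z)\sin((2n_{j'}+1)\pi z)$ is therefore $\frac12+O(N^{-1})$ if $j=j'$, and $O(N^{-1})$ otherwise. Since $d\geq2$, this gives
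\[
\langle T^2\rangle_B=2^{-d}N+O(1).
\]
For fixed $x_1,\dots,x_{d-1}$ we have $|T|\leq|\sum_ja_je(n_jx_d)|$ with $|a_j|\leq1$. Let $I$ be the last side of $B$. Majorize $\one_I$ by a nonnegative function on $\R$ with integral $O(|I|)$ and spectrum in $[-|I|^{-1},|I|^{-1}]$. Expanding the fourth power and using \eqref{E}, we get $\langle T^4\rangle_B\lesssim N^2$.

By the Paley-Zygmund inequality, $|T|\gtrsim\sqrt N$ on a fixed proportion of every box. Hence, for a small constant $c>0$,
\[
|\{\sigma^*f>\alpha\}|\gtrsim K^{d-1}2^{-K},\qquad\text{where }\alpha=c\,2^KN^{-\frac12}\gtrsim1.
\]
For large $N$, \eqref{W} gives $C_0\|f\|_\infty/\alpha\leq n_{2N}^{d+1}\leq t$. The right hand side of \eqref{stein} is then at most $3^dC_0\alpha^{-1}\Phi(t)/t$, and the lemma follows.
\end{proof}

Part (i) of Theorem \ref{thconv} follows by taking $\Phi(t)=t$, for then \eqref{stein} implies \eqref{growth}.

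For part (ii), assume \eqref{stein}. Given a large $t$, let $N_t$ be the largest integer $N$ with $n_{2N}^{d+1}\leq t$. By Lemma \ref{lower}, the terms of \eqref{Psi} with $N\leq N_t$ are $O(\Phi(t)/t)$. Since $t<n_{4N_t}^{d+1}$, the hypothesis of (ii) gives $\Log t\lesssim\Log n_{N_t}$. The terms with $N>N_t$ are therefore bounded by a multiple of the term with $N=N_t$. Thus $\Psi(t)\lesssim\Phi(t)/t$ for all large $t$, contrary to assumption. So \eqref{stein} fails, and Stein's principle provides $f$. \qed

\subsection{Proof of Corollary \ref{corsharp}}
We adapt the greedy construction of Sidon sets. Put $n_1=m_1$. For $j\geq2$, let $n_j$ be the least integer that is at least $\max\{m_j,2n_{j-1}-n_{j-2}\}$ and satisfies
\[
|n_j-(n_a+n_b-n_c)|>\sqrt{n_{j-1}}\qquad\text{for all }1\leq a,b,c<j.
\]
The sequence is convex, and the choice $a=b=c=j-1$ shows that $g_j>\sqrt{n_{j-1}}$. At most $3j^3\sqrt{n_{j-1}}$ integers are excluded at step $j$, so
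\[
g_j\leq\max\{m_j,g_{j-1}\}+3j^3\sqrt{n_{j-1}}.
\]
By induction $g_j\leq m_j+3j^4\sqrt{n_j}$. Together with $n_j\leq jg_j$, this gives $n_j\leq2jm_j+9j^{10}$.

Consider a quadruple counted in \eqref{E}, and assume by symmetry that $j_1$ is its largest entry. The construction excludes $j_1>\max\{j_2,j_3,j_4\}$, and the lower bound on the gaps excludes $j_1=j_2>\max\{j_3,j_4\}$. Hence $j_1\in\{j_3,j_4\}$, and the same bound forces the other two entries to be equal. So \eqref{E} holds. As $n_j\geq m_j$, Theorem \ref{thconv}(i) applies. \qed

\section{Optimal Orlicz classes for model sequences}\label{secorlicz}

Say that $L(\log L)^\beta$ is the \emph{optimal class} for $(n_j)$ if two conditions hold. First, $\sigma_Nf\to f$ almost everywhere for all $f$ in this class. Second, whenever $\Phi$ is an Orlicz function with $\liminf_{t\to\infty}\Phi(t)/(t\log^\beta t)=0$, some $f\in\Phi(L)$ has $\sigma^*f=\infty$ almost everywhere.

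\begin{corollary}\label{cormodel}
For $n_j=2^j$ the optimal class is $L(\log L)^{d-\frac32}$. For $n_j=\lfloor\exp(j^a)\rfloor$ with $a>0$, the means converge almost everywhere on $L(\log L)^\beta$, where
\[
\beta=\max\Big\{0,\ d-1-\frac1{2a}\Big\}.
\]
This class is optimal if $a\geq\frac12$ or $\beta=0$. In particular it is optimal for every $a>0$ when $d=2$.
\end{corollary}

The first statement shows that G\'at's theorem on lacunary sequences fails in every dimension $d\geq2$. We can also identify the best class that serves all convex sequences at once.

\begin{corollary}\label{coruniv}
For every convex sequence, the means converge almost everywhere on $L(\log L)^{d-1}$. If $\Phi$ is an Orlicz function with $\liminf_{t\to\infty}\Phi(t)/(t\log^{d-1}t)=0$, there are a convex sequence and $f\in\Phi(L)$ such that $\sigma^*f=\infty$ almost everywhere.
\end{corollary}

Both proofs use the fact that the gap condition of Erd\H os \cite{Erd} implies \eqref{E}.

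\begin{lemma}\label{gaps}
If $n_{j+1}/n_j\geq1+cj^{-1/2}$ for some $c>0$ and all $j\geq1$, then $(n_j)$ is additively separated.
\end{lemma}

\begin{proof}
There is $c'>0$ such that $n_{j+1}/n_j\geq\e^\eta$ for $1\leq j<2N$, where $\eta=c'N^{-1/2}$. We may assume that $N$ is large. Then consecutive terms with indices in $(N,2N]$ differ by at least $\eta n_N>2\sqrt{n_N}$, so any three entries of a quadruple in \eqref{E} determine the fourth.

By symmetry, let $j_1$ be the largest entry, and put $h=j_1-j_3$ and $h'=j_1-j_4$. At most $2N^2$ quadruples have $hh'=0$. For the others, $n_{j_2}\geq\sqrt{n_N}$ implies $n_{j_3}+n_{j_4}\geq n_{j_1}$, and so
\[
\e^{-\eta h}+\e^{-\eta h'}\geq1.
\]
The number of pairs of positive integers with this property is at most $\eta^{-2}$ times the area of $\{(r,r')\in(0,\infty)^2:\e^{-r}+\e^{-r'}\geq1\}$. This area is finite, so there are $O(N)$ pairs for each of the $N$ values of $j_1$.
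\end{proof}

\begin{proof}[Proof of Corollary \ref{cormodel}]
If $\Log n_j$ is comparable to $j^a$, then $\Psi(t)$ is comparable to $(\Log t)^\beta$, and Theorem \ref{thOrl} gives the convergence. The sequence $2^j$ corresponds to $a=1$. For $a\geq\frac12$ our sequences satisfy the hypothesis of Lemma \ref{gaps}, and optimality follows from Theorem \ref{thconv}(ii). For $\beta=0$ the second condition in the definition of optimality is vacuous.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coruniv}]
The first claim follows from $\Psi(t)\leq(\Log t)^{d-1}$. For the second, let $N_k=4^k$ for $k\geq1$. Put $n_1=1$ and $n_j=2n_{j-1}$, except that $n_{N_k}=\lfloor t_k^{1/(3d)}\rfloor$. We choose the numbers $t_k$ successively, so large that
\[
n_{N_k}\geq2n_{N_k-1},\qquad \big(2^{N_k}n_{N_k}\big)^{d+1}\leq t_k,\qquad \Phi(t_k)\leq N_k^{-1}\,t_k\log^{d-1}t_k.
\]
The sequence is convex, and it is additively separated by Lemma \ref{gaps}. If \eqref{stein} held, Lemma \ref{lower} with $N=N_k$ and $t=t_k$ would give $N_k^{-1/2}\leq CN_k^{-1}$ for all $k$, which is false. Stein's principle therefore provides $f$.
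\end{proof}

\begin{thebibliography}{99}

\bibitem{Bel} E.~S. Belinsky, \emph{Summability of Fourier series with the method of lacunary arithmetical means at the Lebesgue points}, Proc. Amer. Math. Soc. \textbf{125} (1997), 3689--3693.

\bibitem{Bou} J. Bourgain, \emph{On square functions on the trigonometric system}, Bull. Soc. Math. Belg. S\'er. B \textbf{37} (1985), 20--26.

\bibitem{Car} L. Carleson, \emph{On convergence and growth of partial sums of Fourier series}, Acta Math. \textbf{116} (1966), 135--157.

\bibitem{DT} F. Di Plinio and C. Thiele, \emph{Endpoint bounds for the bilinear Hilbert transform}, Trans. Amer. Math. Soc. \textbf{368} (2016), 3931--3972.

\bibitem{Erd} P. Erd\H os, \emph{On trigonometric sums with gaps}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. \textbf{7} (1962), 37--42.

\bibitem{Gat2} G. G\'at, \emph{On almost everywhere convergence and divergence of Marcinkiewicz-like means of integrable functions with respect to the two-dimensional Walsh system}, J. Approx. Theory \textbf{164} (2012), 145--161.

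\bibitem{Gat} G. G\'at, \emph{Ces\`aro means of subsequences of partial sums of trigonometric Fourier series}, Constr. Approx. \textbf{49} (2019), 59--101; arXiv:1805.05366.

\bibitem{Hunt} R.~A. Hunt, \emph{On the convergence of Fourier series}, Orthogonal Expansions and their Continuous Analogues, Southern Illinois Univ. Press, 1968, 235--255.

\bibitem{KP} S.~V. Kislyakov and D.~V. Parilov, \emph{On the Littlewood-Paley theorem for arbitrary intervals}, Zap. Nauchn. Sem. POMI \textbf{327} (2005), 98--114.

\bibitem{Kon} S.~V. Konyagin, \emph{Divergence with respect to measure of multiple Fourier series}, Mat. Zametki \textbf{44} (1988), 196--201.

\bibitem{Mar} J. Marcinkiewicz, \emph{Sur une m\'ethode remarquable de sommation des s\'eries doubles de Fourier}, Ann. Scuola Norm. Sup. Pisa \textbf{8} (1939), 149--160.

\bibitem{NOT} F. Nazarov, R. Oberlin and C. Thiele, \emph{A Calder\'on-Zygmund decomposition for multiple frequencies and an application to an extension of a lemma of Bourgain}, Math. Res. Lett. \textbf{17} (2010), 529--545.

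\bibitem{RdF} J.~L. Rubio de Francia, \emph{A Littlewood-Paley inequality for arbitrary intervals}, Rev. Mat. Iberoamericana \textbf{1} (1985), no.~2, 1--14.

\bibitem{Sal} R. Salem, \emph{On strong summability of Fourier series}, Amer. J. Math. \textbf{77} (1955), 393--403.

\bibitem{Stein} E.~M. Stein, \emph{On limits of sequences of operators}, Ann. of Math. (2) \textbf{74} (1961), 140--170.

\bibitem{TW} T. Tao and J. Wright, \emph{Endpoint multiplier theorems of Marcinkiewicz type}, Rev. Mat. Iberoamericana \textbf{17} (2001), 521--558.

\bibitem{Wei} F. Weisz, \emph{Summability of multi-dimensional trigonometric Fourier series}, Surv. Approx. Theory \textbf{7} (2012), 1--179.

\bibitem{Yano} S. Yano, \emph{Notes on Fourier analysis XXIX: an extrapolation theorem}, J. Math. Soc. Japan \textbf{3} (1951), 296--305.

\bibitem{Zal} Z. Zalcwasser, \emph{Sur la sommabilit\'e des s\'eries de Fourier}, Studia Math. \textbf{6} (1936), 82--88.

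\bibitem{Zhi} L.~V. Zhizhiashvili, \emph{A generalization of a theorem of Marcinkiewicz}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{32} (1968), 1112--1122.

\bibitem{Zo} F. Z\'o, \emph{A note on approximation of the identity}, Studia Math. \textbf{55} (1976), 111--122.

\end{thebibliography}

\end{document}
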